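# Partial fractions of rational Pythagorean hodograph curves via integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schröcker and Šír proved that the space of rational curves with a prescribed tangent direction splits according to poles, with exact control of pole orders and degrees. We give a short proof from two steps: one integration by parts and one polynomial division. The proof works in every dimension and over every field of characteristic zero, and it needs no genericity assumption.

## 1. Introduction

Fix a polynomial vector field $F$. The rational curves $r$ with $r'$ parallel to $F$ form a vector space. If $F=\mathcal A\mathbf i\mathcal A^*$ for a quaternion polynomial $\mathcal A$, they are the rational Pythagorean hodograph (PH) curves with a given tangent indicatrix. The ordinary partial fractions of such a curve are in general not tangent to $F$.

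**Previous results.** Kalkan, Scharler, Schröcker and Šír [3] observed in an example that a curve with two poles splits into curves with one pole each and the same tangent direction.

Schröcker and Šír [1] proved this for generic data. Their central result, Theorem 3.12, describes sums and intersections of the spaces of one-pole curves. Their Theorem 3.13 and Corollary 3.16 decompose an arbitrary curve. The proofs analyse an infinite linear system, derive canonical bases from it, and return to the system with a Taylor approximation to separate the poles.

The simplest earlier argument known to me is the same authors' residue proof [2, Theorem 2.3], which builds on Farouki and Sakkalis [4]. It writes $r'=\lambda F$, expands $\lambda$ in partial fractions over $\mathbb C$, and expands $F$ at each pole. It then uses the zero-residue criterion to see that each piece has a rational integral. That theorem needs no genericity, but it is stated without the bounds on pole orders and degrees found in [1].

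**What is new.** The contribution is the proof, which has two simplifications.

1. The poles are separated by the formula
$$s=e\,r-\int e'\,r\,dt,\qquad\text{which gives}\qquad s'=e\,r'.$$
Here $e$ is a scalar polynomial chosen so that $e'r$ is a polynomial. Only a polynomial is integrated, so the rationality question that drives the earlier proofs never arises. This step uses no roots, series or residues, and it involves neither $\lambda$ nor $F$.

2. The one-pole summands are characterized by the single inequality $\deg s\le\deg F$. All the bounds of [1] then follow by comparing degrees, before any basis is constructed.

The whole proof is in Section 3. Section 4 checks that our spaces are those of [1], and in doing so gives canonical bases for non-generic data too. Section 5 records four small corrections that the printed statements in [1] require. No result of [1]–[5] is assumed.

## 2. Statements

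Let $K$ be a field of characteristic zero. Let $F\in K[t]^N$ have degree $d$, with components of greatest common divisor $1$. The setting of [1] is $N=3$, $d=2\deg\mathcal A$ and $K=\mathbb R$ or $\mathbb C$.

For a scalar or vector rational function put $\deg(b/\alpha)=\deg b-\deg\alpha$, with $\deg 0=-\infty$. If $\deg r>0$, then $\deg r'=\deg r-1$.

A *solution* is a curve $r\in K(t)^N$ with $r'=\lambda F$ for some $\lambda\in K(t)$. Let $\mathcal P$ be the space of polynomial solutions, and let $\mathcal P^M$ consist of those of degree at most $M$.

**Theorem 1 (partial fractions).** *Let $\alpha=\alpha_1\cdots\alpha_k$ be a product of pairwise coprime nonzero polynomials. Let $r$ be a solution such that $\alpha r$ is polynomial. Then*
$$r=p+s_1+\dots+s_k,$$
*where $p\in\mathcal P$, each $s_i$ is a solution, $\alpha_is_i$ is polynomial, and $\deg s_i\le d$. The summands are unique up to additive constants. Either $p$ is constant or $\deg p=\deg r$.*

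For $\beta\in K$ and integers $m,M$, let $\mathcal R_\beta^{m,M}$ be the space of solutions of the form
$$\sum_{m\le j\le M}r_j\,(t-\beta)^j,\qquad r_j\in K^N .$$
Let $\mathcal Q_\beta^{m,M}$ be the subspace of those with no constant term, and put
$$\mathcal X_\beta^{m,M}=\mathcal Q_\beta^{m,\min(M,d)}.\tag{1}$$

**Theorem 2 (the Schröcker–Šír decomposition).** *Let $\beta_1,\dots,\beta_k\in K$ be distinct, and let $m_i\le0$ and $M_i$ be integers.*

*(a) Every solution $r=b\big/\prod_i(t-\beta_i)^{-m_i}$ with $b$ polynomial lies in*
$$\Bigl(\bigoplus_{i=1}^k\mathcal X_{\beta_i}^{m_i,d}\Bigr)\oplus\mathcal P^{\max(0,\deg r)} .$$

*(b) We have*
$$\sum_{i=1}^k\mathcal R_{\beta_i}^{m_i,M_i}=\Bigl(\bigoplus_{i=1}^k\mathcal X_{\beta_i}^{m_i,M_i}\Bigr)\oplus\mathcal P^{\max_iM_i}.$$

*(c) If $k\ge2$, then*
$$\bigcap_{i=1}^k\mathcal R_{\beta_i}^{m_i,M_i}=\mathcal P^{\min_iM_i}.$$

Parts (b) and (c) are Theorem 3.12 of [1], and part (a) is Theorem 3.13 and Corollary 3.16. The case $k=1$ of (b) is Theorem 3.10, whose version without bounds follows by taking unions.

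## 3. The proof

**Lemma 3 (splitting).** *Let $\alpha=\alpha_1\cdots\alpha_k$ be as in Theorem 1, and let $r$ be any rational curve with $\alpha r$ polynomial. There are rational curves $s_1,\dots,s_k$ such that each $s_i'$ is a polynomial multiple of $r'$, each $\alpha_is_i$ is polynomial, and $r-\sum s_i$ is polynomial.*

*Proof.* By the Chinese remainder theorem, choose polynomials $e_i$ with
$$e_i\equiv\delta_{ij}\pmod{\alpha_j^2}\qquad\text{for all }j.$$
Every $\alpha_j$ divides $e_i'$, so $\alpha$ divides $e_i'$, and $e_i'r$ is polynomial. Put
$$s_i=e_i\,r-\int e_i'\,r\,dt.\tag{2}$$
Then $s_i'=e_ir'$. Since $\alpha$ divides $\alpha_ie_i$, the curve $\alpha_is_i$ is polynomial. Since $\alpha$ divides $1-\sum e_i$, so is $r-\sum s_i$. ∎

The components of $F$ have no common factor, and therefore
$$\lambda F\text{ polynomial}\ \Longrightarrow\ \lambda\text{ polynomial}.\tag{3}$$
Indeed, the reduced denominator of $\lambda$ must divide every component of $F$.

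**Lemma 4 (division).**

*(i) For every solution $s$ there is $p\in\mathcal P$ with $\deg(s-p)\le d$.*

*(ii) Every nonconstant $p\in\mathcal P$ has degree greater than $d$.*

*Proof.* (i) By division with remainder, $s'=(g+\rho)F$ with $g$ polynomial and $\deg\rho<0$. Take $p=\int gF\,dt$. Then $(s-p)'=\rho F$ has degree less than $d$, so $\deg(s-p)\le d$.

(ii) By (3), $p'$ is a nonzero polynomial multiple of $F$. ∎

**Proof of Theorem 1.** The curves $s_i$ of Lemma 3 are solutions. By Lemma 4(i), we may subtract a polynomial solution from each so that $\deg s_i\le d$. Then $p=r-\sum s_i$ is a polynomial and a solution. If $p$ is nonconstant, Lemma 4(ii) gives $\deg p>d\ge\deg s_i$ for all $i$, so $\deg r=\deg p$.

For uniqueness, subtract two decompositions to get $p+\sum s_i=0$. Both $\alpha_is_i$ and $(\alpha/\alpha_i)s_i$ are then polynomial, so $s_i$ is polynomial. By Lemma 4(ii) each $s_i$ is constant, and hence so is $p$. ∎

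**Proof of Theorem 2.** (a) Apply Theorem 1 with $\alpha_i=(t-\beta_i)^{-m_i}$. Each $s_i$ is a Laurent polynomial in $t-\beta_i$ with exponents in $[m_i,d]$. Move its constant term into $p$. This puts $s_i$ in $\mathcal X_{\beta_i}^{m_i,d}$ and makes the summands unique. In particular, the sum of $\mathcal P$ and the spaces $\mathcal X_{\beta_i}^{m_i,d}$ is direct.

(b) First let $k=1$ and drop the index. If $M<0$, then $\mathcal P^M=0$ and $\mathcal R_\beta^{m,M}=\mathcal X_\beta^{m,M}$ by definition. Suppose $M\ge0$ and $r\in\mathcal R_\beta^{m,M}$. Part (a) gives $r=s+p$ with $s\in\mathcal X_\beta^{m,d}$ and $p\in\mathcal P^M$. Then $\deg s=\deg(r-p)\le M$, so $s\in\mathcal X_\beta^{m,M}$. The reverse inclusion holds because $m\le0$.

For general $k$, add these $k$ equalities. The sum is direct by (a).

(c) A curve in the intersection has no pole other than $\beta_1$ and no pole other than $\beta_2$. It is therefore polynomial, of degree at most $\min M_i$. The reverse inclusion holds because all $m_i\le0$. ∎

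**Remarks.** With $K=\mathbb R$ and the $\alpha_i$ powers of real irreducible polynomials, Theorem 1 gives the real decomposition directly. With $K=\mathbb Q$, it needs only rational arithmetic.

Lemma 3 uses only that $e_i\equiv\delta_{ij}\pmod{\alpha_j}$ and $\alpha\mid e_i'$. For two poles this gives a closed formula. If $r=b/\alpha$ with $\alpha=t^{n_1}(1-t)^{n_2}$, put
$$s=\frac{r\int_0^t\alpha-\int_0^t b}{\int_0^1\alpha}.$$
Then $s$ has no pole except $1$, $r-s$ has no pole except $0$, and both have derivative parallel to $r'$.

Combining Bézout's identity with integration by parts is classical, as in Hermite's reduction of rational integrals [6]. Lemma 4(ii) is well known, and splitting off the polynomial part of $\lambda$ is also a step in [2].

## 4. Canonical bases and agreement with the original definition

In [1] the space $\mathcal X_\beta^{m,M}$ is defined through a basis, for generic data. We now construct that basis and show that the definition agrees with (1). Relation (4) below is the "critical equation" of [1] and the zero-residue condition of [2]. The elimination of lowest terms follows the proof of [1, Theorem 3.6].

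Fix $\beta$ and put $x=t-\beta$. Write $F=\sum_jf_jx^j$, with $f_j=0$ for $j\notin[0,d]$. Both $f_0$ and $f_d$ are nonzero. The operator $q\mapsto xq'$ multiplies the coefficient of $x^j$ by $j$. It is therefore a bijection on Laurent polynomials without constant term, and it preserves the set of exponents that occur.

The constant term of $x^\ell(1+c_1x+\dots+c_wx^w)F$ vanishes exactly when
$$f_{-\ell}+c_1f_{-\ell-1}+\dots+c_wf_{-\ell-w}=0.\tag{4}$$
Let $L$ be the set of integers $\ell$ for which such a relation exists with some $w\ge0$. Note that $0\notin L$. For each $\ell\in L$ choose a relation with $w$ minimal. Define a solution $q_\ell$ without constant term by
$$xq_\ell'=\ell\,x^\ell(1+c_1x+\dots+c_wx^w)F.$$
Its lowest term is $f_0x^\ell$, and its degree is $D(\ell):=\ell+w+d$.

**Proposition 5.** *The curves $q_\ell$ with $\ell\in L$, $\ell\ge m$ and $D(\ell)\le M$ form a basis of $\mathcal Q_\beta^{m,M}$.*

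*Proof.* They lie in this space, and they are independent because their lowest exponents differ. Let $q\in\mathcal Q_\beta^{m,M}$ be nonzero, with lowest exponent $\ell$. Applying (3) after multiplication by a power of $x$, we get
$$xq'=c\,x^\ell(1+a_1x+\dots+a_vx^v)F,\qquad c\ne0,\quad \ell+v+d=\deg q\le M.$$
The constant term vanishes, so $\ell\in L$, and $D(\ell)\le M$ by minimality. Hence $q-(c/\ell)q_\ell\in\mathcal Q_\beta^{\ell+1,M}$. Repeating this step, we reach $0$. ∎

Now suppose the data are *generic* in the sense of [1]: $N=3$, $d\ge2$, and any three consecutive vectors among $f_0,\dots,f_d$ are linearly independent. There is then no relation (4) for $\ell\in\{-2,-1,0\}$. For all other $\ell$ we have:

| $\ell$ | reason | minimal $w$ | $D(\ell)$ |
|---|---|---|---|
| $\ell<-d$ | $f_{-\ell}=0$ | $0$ | $\ell+d\le-1$ |
| $-d\le\ell\le-3$ | consecutive triples are bases | $3$ | $\ell+d+3\in[3,d]$ |
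| $\ell\ge1$ | $f_{-\ell}=0$ | $0$ | $\ell+d\ge d+1$ |

Thus $D$ is strictly increasing on $L=\mathbb Z\setminus\{-2,-1,0\}$.

In [1], $M_0(m)$ denotes the least $M$ with $\mathcal Q_\beta^{m,M}\ne0$. By Proposition 5,
$$M_0(m)=D(\ell),\qquad \mathcal Q_\beta^{m,M_0(m)}=Kq_\ell,$$
where $\ell$ is the least element of $L$ with $\ell\ge m$. This recovers the formula for $M_0$ in [1, Lemma 3.2]. Proposition 5 becomes the basis theorem [1, Theorem 3.6]; to pass from $\mathcal Q_\beta^{m,M}$ to $\mathcal R_\beta^{m,M}$, add the constants when $m\le0\le M$.

Finally, the table shows that $D(\ell)\le d$ if and only if $\ell\le-3$. Hence
$$\mathcal Q_\beta^{m,\min(M,d)}=\bigoplus_{\substack{m\le\ell\le-3\\ M_0(\ell)\le M}}\mathcal Q_\beta^{\ell,M_0(\ell)} .$$
The right side is the space $\mathcal X_{\mathcal A,\beta}^{m,M}$ of [1, Definition 3.9]. So Theorem 2 specializes to the theorems of [1].

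## 5. Corrections to the printed statements

Our statements differ from the wording of the arXiv version of [1] in four places. Each change is needed for the statement to be true.

1. In Definition 3.9, "$-3>i$" must read "$-3\ge i$", as it does in Example 3.14 there. Otherwise $q_{-3}$ is missing.

2. The intersection formula in Theorem 3.12 requires $k\ge2$.

3. In Corollary 3.16, the bound $\deg F$ applies to $s_i$, as in Theorem 3.13, and not to its numerator. For generic data with $d\ge3$, the numerator of $q_{-3}$ has degree $d+3$. By Lemma 4(ii), adding a polynomial solution cannot lower this degree. Uniqueness requires that the constant terms be normalized, and $s_i$ may be complex when $\beta_i$ is.

4. In Theorem 3.13, constants must be allowed when $\deg r<0$, as they are in the proof given there. This is the reason for $\max(0,\deg r)$ in Theorem 2(a).

To see that the last change is necessary, take the PH field
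$$F=(t^4-t^2,\ 2t^3+2,\ 2t-2t^2)$$
from [5]. Its coefficients at $0$ are $(0,2,0)$, $(0,0,2)$, $(-1,0,-2)$, $(0,2,0)$, $(1,0,0)$. So it is generic at $0$, and hence at all but finitely many $\beta$.

Let $\lambda=t^{-1}-t^{-4}$. Since $f_0=f_3$, we have $\lambda F=g+O(t^{-2})$ at infinity, with $g$ a nonzero vector polynomial. Expand $\lambda$ at infinity in powers of $(t-\beta)^{-1}$, and let $\lambda_\beta$ be the truncation after the fifth power. Then $\lambda_\beta F=g+O(t^{-2})$ as well. Termwise integration gives
$$s_\beta\in\mathcal X_\beta^{-4,4},\qquad s_\beta=\int_\beta^tg+O(t^{-1}).$$
Choose a generic real $\beta$ with $c=\int_0^\beta g\ne0$. The solution $r=s_0-s_\beta-c$ has negative degree, but its polynomial component is $-c\ne0$.
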